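# Force Chains, Optimal Paths and an Exact Law for Fragile Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the response of a force-chain skeleton from the statics of its grains. These are frictionless disks or spheres of slightly unequal size on a triangular or face-centred cubic lattice. For rigid grains under a weak transverse load, we prove that the mechanical problem separates into one last-passage percolation problem for each family of chains. This gives an exact stress–strain law, which is fully explicit in two dimensions. The skeleton is fragile, and more so than chain models assume: even the ratio of the chain pressures is locked by the packing. For deformable grains, elastic chains are recovered when the relative transverse load falls below the squared ratio of grain overlap to polydispersity.

PACS numbers: 45.70.-n, 46.65.+g, 02.50.-r

---

Fill a tray with ball bearings in a triangular array, and squeeze it along two of the three row directions. If the bearings were identical, all neighbours would touch, and one contact network would bear any compressive combination of the three row loads. Real bearings differ slightly in size. However small the differences, rigid grains must then leave some contacts open, and which ones depends on the load. Here we find the resulting stress–strain law exactly, in the limit where the third direction is lightly loaded, and treat the same problem for spheres.

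Cates, Wittmer, Bouchaud and Claudin [1] argued that jammed materials are *fragile*: some load increments, however small, force a rearrangement. Their models postulate families of force chains whose pressures can be varied freely, all other increments being incompatible. They also argued that deformability restores a small elastic range, whose size they left open. Later work connected these ideas with isostaticity [2], shear jamming [3] and marginal stability [4].

The work closest to ours is that of Roux [5]. He showed that rigid frictionless grains at small displacements solve a linear program, and noted that its scalar analogue is an optimal path problem. Simulations by Roux and coworkers [6] find that the stress interval borne by one network shrinks with system size, so that only proportional increments remain compatible. Polydisperse crystals have also been simulated [7], and treated by expansion about a state with all contacts closed [8], which excludes the rigid limit. We know of no earlier derivation of the macroscopic law for the rigid, vectorial problem.

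Let $d=2$ or $3$, and take unit vectors ${\bf a}_1,\dots,{\bf a}_d$ at $60^\circ$ to one another. They generate the triangular or the face-centred cubic lattice. We label sites by coordinates $x\in(\mathbb Z/L\mathbb Z)^d$, with coordinate vectors $e_i$ and $N=L^d$. The grain at $x$ has diameter $1+\Delta r(x)$. The $r(x)$ are independent and identically distributed, with mean 0, variance 1 and $|r|\le b$. We write $\mathbb E$ for their expectation and $\langle\cdot\rangle$ for a site average.

There are *chain bonds* $(i,x)$, joining $x$ to $x+e_i$, and *cross bonds* $(ij,x)$, joining $x+e_i$ to $x+e_j$. A *packing* consists of periodic displacements $\bf u$ and a uniform strain, whose extensions along the bond directions are $\varepsilon_i$ and $\varepsilon_{ij}$. To first order, a bond from $x$ to $y$ with direction $\bf n$ and extension $\varepsilon_{\bf n}$ has gap

$$g=\varepsilon_{\bf n}+{\bf n}\cdot[{\bf u}(y)-{\bf u}(x)]-h,\qquad h=\tfrac12\Delta\,[r(x)+r(y)].\tag{1}$$

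Rigid grains require $g\ge0$. This is the small-displacement model of Ref. [5], and all our results are statements about it.

A *force field* for the load $\sigma=(\Lambda_i,t_{ij})$ is a set of normal forces $f_i(x)\ge0$ and $f_{ij}(x)=f_{ji}(x)\ge0$, balanced on every grain, with $\langle f_i\rangle=\Lambda_i$ and $\langle f_{ij}\rangle=t_{ij}$. The stress tensor, multiplied by the volume per grain, is then

$$\sum_i\Lambda_i\,{\bf a}_i{\bf a}_i+\sum_{i<j}t_{ij}\,({\bf a}_i-{\bf a}_j)({\bf a}_i-{\bf a}_j).\tag{2}$$

For $t_{ij}=0$ this is the chain model of Ref. [1] with oblique directors. A packing *supports* $\sigma$ if some force field for $\sigma$ vanishes wherever $g>0$.

Virtual work gives $\langle fg\rangle=\sigma\cdot\varepsilon-\langle fh\rangle$, with a sum over bond directions understood. By linear programming duality the enthalpy per grain is

$$V(\sigma)=\min_{\rm packings}\sigma\cdot\varepsilon=\max_{\rm force\ fields}\langle fh\rangle,\tag{3}$$

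and the supporting packings are precisely the minimizers. Thus $V$ is concave, and the strain of any supporting packing is a supergradient of $V$. The loads supported by one packing form a convex cone.

Put $t_{ij}=t\tau_{ij}$, fix all $\Lambda_i>0$ and $\tau_{ij}>0$, and write $\boldsymbol\tau_i=(\tau_{ij})_{j\ne i}$. Our main result is that, as $L\to\infty$ and then $t\to0$,

$$\boxed{\ \frac{V}{\Delta\sqrt t}\ \to\ W=\sum_{i=1}^d\sqrt{\Lambda_i\,\omega(\boldsymbol\tau_i)}\ }\tag{4}$$

The function $\omega$, defined in Eq. (12), is positive, concave, homogeneous of degree one, and independent of the distribution of $r$. In two dimensions $\omega(\tau)=4\tau$. The limit has the following meaning: for any tolerance and any sufficiently small $t$, the probability of exceeding the tolerance is at most $e^{-cL}$ for large $L$.

Pointwise convergence of concave functions is locally uniform, and extends to their slopes wherever the limit has a derivative [9]. Finitely many test loads suffice for a given accuracy, so the probability estimate survives. Hence every supporting packing has

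$$\varepsilon_i\simeq\frac\Delta2\sqrt{t\,\omega(\boldsymbol\tau_i)/\Lambda_i},\tag{5}$$

uniformly on compact sets of positive $(\Lambda,\tau)$. Here $\simeq$ means that the ratio tends to 1. In two dimensions, with $t_{12}=t$, the complete law is

$$V\simeq2\Delta\sqrt t\,(\sqrt{\Lambda_1}+\sqrt{\Lambda_2}),\qquad \varepsilon_i\simeq\Delta\sqrt{\frac t{\Lambda_i}},\qquad \varepsilon_{12}\simeq\Delta\,\frac{\sqrt{\Lambda_1}+\sqrt{\Lambda_2}}{\sqrt t}.\tag{6}$$

Eliminating the load shows that the array jams on the surface $\varepsilon_{12}\simeq\Delta^2(1/\varepsilon_1+1/\varepsilon_2)$.

Fragility follows because the strain belongs to the packing. By Eq. (5), two loads in such a compact set can share a packing only if their $d$ ratios $\omega(\boldsymbol\tau_i)/\Lambda_i$ nearly agree. In two dimensions these ratios fix the load up to a factor, and convexity of the supported cone extends the conclusion to all loads. Thus, *for any $\eta>0$ and sufficiently small $t$, with probability at least $1-e^{-cL}$, no packing that supports $(\Lambda_1,\Lambda_2,t)$ supports a load in which either ratio $t/\Lambda_i$ differs by more than a fraction $\eta$.* In particular, changing one chain pressure is incompatible, although Ref. [1] permits it.

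In either dimension, fix a pure chain load ($\Lambda_i>0$, all $t_{ij}=0$) and a second load with all entries positive, however close to the first. A packing supporting both would support the segment between them. Near its first end, that segment contains two loads whose ratios differ by a factor close to 2. With probability tending to one as $L\to\infty$, no such packing exists. This is fragility as defined in Ref. [1].

The rearrangements are macroscopic. In two dimensions, switching to a load $\sigma'$ with $t'$ comparable to $t$ releases an enthalpy per grain

$$\sigma'\cdot\varepsilon-V(\sigma')=\Delta\sum_i\Big(\sqrt{\Lambda_i'\rho_i}-\sqrt{t'/\rho_i}\Big)^2+o(\Delta\sqrt t),\qquad\rho_i=\sqrt{t/\Lambda_i}.\tag{7}$$

The sum vanishes only if $\sigma'$ is proportional to $\sigma$.

To prove Eq. (4), we first read force balance as a set of flows. Let $S_iF(x)=F(x-e_i)$ and $D_i=1-S_i$. Sums over $j$ will exclude $j=i$. The coefficient of ${\bf a}_i$ in the total force on a grain vanishes when $D_if_i+\sum_j(S_j-S_i)f_{ij}=0$, or equivalently

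$$D_iJ_i=S_i\sum_jD_jf_{ij},\qquad J_i=f_i+\sum_jS_jf_{ij}.\tag{8}$$

This describes a conserved flow that advances one layer in $x_i$ at each step. It goes either straight, $x\to x+e_i$, or by a *$j$-hop*, $x\to x+e_i-e_j$. Its throughput is $J_i$, with average $\lambda_i=\Lambda_i+\sum_jt_{ij}$. Flows $i$ and $j$ are coupled only because they must put the same force on each cross bond $ij$.

The contact forces on a grain sum to $2\sum_iJ_i$ less the sum of its cross forces. Therefore

$$\Big|\langle fh\rangle-\Delta\sum_i\langle rJ_i\rangle\Big|\le b\Delta\sum_{i<j}t_{ij}.\tag{9}$$

Each flow seeks out large grains, with a limited budget of hops.

For one flow this is last-passage percolation close to an axis. The planar scalar problem was solved by Martin [10], and the Brownian limit used next is from Refs. [11]. We derive the estimates in the form we need. Consider $n$-step paths from a given site that make $k_j$ hops of each type $j$, and put $|k|=\sum_jk_j$. Let $G_n(k)$ be the largest sum of $r$ over the first $n$ sites of such a path, and let $\mu_n(k)=\mathbb EG_n(k)$. Then

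$$\mu_n(k)\le C\sqrt{n|k|},\qquad \mathbb E\exp\frac{G_n(k)-\mu_n(k)}{\sqrt n}\le e^{b^2/2}.\tag{10}$$

The second bound is the bounded-differences inequality [12], since altering one of the $n$ layers changes $G_n$ by at most $2b$.

For the first bound, round the hop times down to multiples of $\lceil yn/|k|\rceil$, where $0<y\le1$. Together with the order of hop types, this sorts the paths into at most $(C/y)^{|k|}$ classes. Paths in one class differ at no more than $yn$ steps, so their sums differ by a sub-Gaussian variable of scale $b\sqrt{2yn}$. Dudley's entropy bound [12] gives $\mu_n(k)\le C\sqrt{n|k|}\int_0^1\sqrt{\log(C/y)}\,d\sqrt y$, as required.

For fixed $k$, the paths use only finitely many rows. Donsker's theorem, with uniform integrability from Eq. (10), then gives

$$\mu_n(k)/\sqrt n\to m(k)\qquad(n\to\infty).\tag{11}$$

Here $m(k)$ is the mean of the same maximum when each row carries an independent Brownian motion on the unit interval. It is positive for $k\ne0$.

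Joining two paths gives $m(k+k')\ge\sqrt y\,m(k)+\sqrt{1-y}\,m(k')$ for all $0<y<1$. Optimizing over $y$ shows that $m^2$ is superadditive. Hence

$$\omega({\bf z})=\lim_{K\to\infty}m(\lfloor K{\bf z}\rfloor)^2/K\tag{12}$$

exists, and is finite by Eq. (10). It is homogeneous and superadditive, hence concave, and $\omega(k)\ge m(k)^2$. For $d=2$, the Brownian maximum is distributed as the top eigenvalue of a $(k+1)\times(k+1)$ Gaussian unitary matrix with entries of unit variance [13]. Its mean is asymptotic to $2\sqrt k$, so $\omega(z)=4z$.

We can now bound $V$ from above. Fix a large $K$ and set $n=\lceil K/t\rceil$. Use Eq. (11) for $|k|\le K^2$ and Eq. (10) otherwise. For small $t$ and all $k$, this gives

$$\mu_n(k)\le\sqrt n\,\big[\sqrt{\omega(k)}+1+C|k|/K\big].$$

Let $q(k)\propto\prod_j(1+k_j)^{-2}$ be a normalized distribution. Let $\phi(k)$ be the bracket above plus $\log[1/q(k)]$; this function is concave.

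Take paths of family $i$ made of $M=\lfloor L/n\rfloor$ blocks of $n$ steps. The starting site $x$ and the hop vectors $k^1,\dots,k^M$ fix the ends of every block, and so fix its maximal sum $G^p$. Define

$$Z=\sum_x\sum_{k^1,\dots,k^M}\prod_{p=1}^Mq(k^p)\exp\frac{G^p-\mu_n(k^p)}{\sqrt n}.$$

The blocks occupy different layers and are independent, so $\mathbb E\log Z\le\log N+Mb^2/2$. No term exceeds $Z$. The sum of $r$ along *every* path is therefore at most $\sqrt n\,[\sum_p\phi(k^p)+\log Z]$.

Given any force field, start a random path at $x$ with probability $J_i(x)/N\lambda_i$. At each step, choose an outgoing bond with probability proportional to its force. By conservation, every site of the path has the same distribution, and each block has mean hop vector $nt\boldsymbol\tau_i/\lambda_i$. Jensen's inequality gives

$$\langle rJ_i\rangle\le\frac{\lambda_i}{\sqrt n}\Big[\phi\Big(\frac{nt\boldsymbol\tau_i}{\lambda_i}\Big)+\frac{\log Z}M\Big].\tag{13}$$

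As $L\to\infty$, the expectation of the right side is at most $\sqrt t\,[\sqrt{\lambda_i\omega(\boldsymbol\tau_i)}+O(K^{-1/2}\log K)]$. With Eq. (9), letting $t\to0$ and then $K\to\infty$ proves the upper bound in Eq. (4) for $\mathbb EV$.

That bound lets each flow have the cross bonds to itself. The central point is that sharing them costs nothing to leading order. Flow $i$ needs a pattern of hops that varies slowly along ${\bf a}_i$, while flow $j$ needs one that varies slowly along ${\bf a}_j$. The *product* of the two patterns serves both.

We construct such a field in four steps, working on the infinite lattice. Every quantity will be a translation-covariant function of the diameters within a bounded distance, so the construction transfers to all sufficiently large tori.

First, we build a flow for each family separately. Fix a large $K$, a small $\eta>0$ and an amplitude $0<\zeta\le1$. For family $i$ put

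$$k_j=\lfloor K\tau_{ij}\rfloor,\qquad n=\lceil\zeta K\Lambda_i/t\rceil,\qquad\nu=(1-\eta)\zeta\Lambda_i,\qquad B=\prod_j(k_j+1).$$

From every site launch an optimal $n$-step path with hop vector $k$, carrying force $\nu/n$. Break ties by a fixed rule. One path starts and one ends at each site, so the superposition is conserved. Its throughput $I$ and hop forces $H_j$ obey $D_iI=S_i\sum_jD_jH_j$, and

$$\mathbb EI=\nu,\qquad0\le I\le\nu B,\qquad\mathbb EH_j=\nu k_j/n\le(1-\eta)t_{ij}.\tag{14}$$

Also $\mathbb E[rI]=\nu\mu_n(k)/n$. A path leaves any given row at most once, so the sum of $H_j$ over $n$ consecutive sites along $e_i$ is at most $2\nu B$.

Now apply twice, to $I$ and $H_j$, a moving average over $\lceil\theta n\rceil$ sites along $e_i$, and keep the same names. Conservation and Eq. (14) are preserved. The averaging shifts each path by at most $2\theta n$, which alters its sum of $r$ only through the ends of its $|k|+1$ straight segments. Hoeffding's maximal inequality, with a union bound over the $B$ rows and $O(1/\theta)$ windows, bounds the mean change by $C_K\sqrt{n\theta\log(2/\theta)}$. Fix $\theta$ so that this is less than $\eta\,m(k)\sqrt n$. For small $t$ we then have

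$$0\le H_j\le Ct,\qquad|D_iH_j|\le Ct^2,\qquad\mathbb E[rI]\ge(1-2\eta)\,m(k)\sqrt{\zeta\Lambda_it/K}.\tag{15}$$

Throughout the construction, constants may depend on $K,\eta,\zeta,\theta$, but not on $t$. The values $I(x)$ and $H_j(x)$ depend only on $r$ in a window $x+Q$, of length $O(1/t)$ along $e_i$ and width $O(1)$.

Second, we combine the flows using discrete Airy potentials, which generate the wheel moves of Ref. [14]. For any $\psi_{ij}=\psi_{ji}$, the fields

$$f_{ij}=t_{ij}+D_iD_j\psi_{ij},\qquad J_i=\lambda_i+S_i\sum_jD_j^2\psi_{ij}\tag{16}$$

satisfy Eq. (8), which also defines $f_i$. On a torus they have the required averages.

Let $\ell=\lceil t^{-1/10}\rceil$. For family $i$, let $A_i$ be the moving average over $n\ell$ sites along $e_i$, and $A_j$ the moving average over $\ell^2$ sites along $e_j$. Any average $A=T^{-1}\sum_{v=0}^{T-1}S^v$ satisfies

$$1-A=DP,\qquad P=\sum_{v=0}^{T-1}\Big(1-\frac{v+1}T\Big)S^v.$$

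This defines $P_i$ and $P_j$. With a tilde denoting subtraction of the expectation, set $\chi_{ij}=P_iP_j\tilde H_j$ and $\alpha_{ij}=D_i\chi_{ij}$. The fields $\chi_{ji}$ and $\alpha_{ji}$ are built in the same way from family $j$. Equation (15) gives

$$|\chi_{ij}|\le C\ell^3,\qquad|\alpha_{ij}|\le Ct\ell^2,\qquad|D_i\alpha_{ij}|\le Ct^2\ell^2,\qquad|D_j\alpha_{ij}|\le Ct.\tag{17}$$

The potential we choose is

$$\psi_{ij}=\chi_{ij}+\chi_{ji}+\alpha_{ij}\alpha_{ji}/t_{ij}.\tag{18}$$

In $D_iD_j(\alpha_{ij}\alpha_{ji})$, shifts of $\alpha_{ij}$ along $e_i$ and of $\alpha_{ji}$ along $e_j$ can be dropped at a cost $O(t^3\ell^4)$. The cross force therefore factorizes:

$$f_{ij}=\frac{(t_{ij}+D_j\alpha_{ij})(t_{ij}+D_i\alpha_{ji})}{t_{ij}}+O(t^2\ell^4).\tag{19}$$

In particular $f_{ij}=O(t)$ everywhere.

The last two terms of Eq. (18) contribute only $O(t\ell^4)=o(\sqrt t)$ to $J_i$. For the first term, use $D_jP_j=1-A_j$ and the conservation law for $I$. The result is

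$$J_i=\lambda_i+\tilde I-A_i\tilde I-R+O(t\ell^4),\qquad R=S_i\sum_jP_iD_jA_j\tilde H_j.\tag{20}$$

Since $D_jA_j=(1-S_j^{\ell^2})/\ell^2$, we have $|R|\le C/\ell$.

Third, we check that the gain is retained. Let $F$ be $\tilde I$ or $\tilde H_j$, and let $\Phi$ be a finite linear filter with coefficients $\Phi_v$. Stationarity, independence and the Cauchy–Schwarz inequality give

$$\big|\mathbb E[r\,\Phi F]\big|=\Big|\mathbb E\Big[F(0)\sum_{v\in Q}\Phi_v\,r(v)\Big]\Big|\le\sup|F|\,\max_v|\Phi_v|\,\sqrt{|Q|}.$$

Thus $\mathbb E[rA_i\tilde I]=O(\sqrt t/\ell)$ and $\mathbb E[rR]=O(\sqrt t/\ell^2)$. It follows that $\mathbb E[rJ_i]=\mathbb E[rI]+o(\sqrt t)$.

Fourth, we remove any tensile forces. Call a site *good* if, for all $i$ and $j\ne i$,

$$|A_i\tilde I|\le\eta\Lambda_i/2,\qquad|(A_i+A_j-A_iA_j)\tilde H_j|\le\eta t_{ij}/2.$$

Each average here extends over at least $c\ell$ dependence lengths of a bounded field ($\tilde I$, $\tilde H_j/t$ or $A_j\tilde H_j/t$). Split it into progressions of independent terms and apply Hoeffding's inequality. A site is then bad with probability at most $Ce^{-c\ell}$.

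At a good site, Eq. (14) implies

$$t_{ij}+D_j\alpha_{ij}=(t_{ij}-\mathbb EH_j)+H_j-(A_i+A_j-A_iA_j)\tilde H_j\ge\eta t_{ij}/2.$$

Equations (19) and (20) then give $f_{ij}\ge ct$ and $f_i\ge\eta\Lambda_i/2-o(1)$ there.

To deal with bad sites, let $\varrho=\lceil t^{-3}\rceil$. Mark each site that has no bad site within distance $2\varrho$ in the maximum norm. Let $\Theta(x)$ be the fraction of marked sites within distance $\varrho$ of $x$. Then $\Theta$ vanishes at bad sites and changes by at most $1/\varrho$ between adjacent sites.

Replace every $\psi_{ij}$ by $\Theta\psi_{ij}$. Each new force is $\Theta$ times the old one, plus $1-\Theta$ times its uniform value $\Lambda_i$ or $t_{ij}$, plus an error $O(\ell^3/\varrho)=o(t)$. All forces are now positive. A given force is altered with probability at most $C\varrho^de^{-c\ell}$, which is smaller than any power of $t$, so the gain is unaffected.

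We have obtained a genuine force field with

$$\frac{\mathbb E\langle fh\rangle}{\Delta\sqrt t}\ge(1-2\eta)\sum_i\sqrt{\zeta\Lambda_i}\,\frac{m(\lfloor K\boldsymbol\tau_i\rfloor)}{\sqrt K}-o(1),\qquad|f_i-\Lambda_i|\le\zeta B\Lambda_i+o(1).\tag{21}$$

Taking $\zeta=1$, then $K\to\infty$ and $\eta\to0$, matches the upper bound.

It remains to control sample fluctuations. By Eq. (3), $V$ is a convex function of the $r(x)$. Each layer carries a total flow $\lambda_iL^{d-1}$, so $\sum_xJ_i^2\le\lambda_i^2N^2/L$. Hence $V$ has Euclidean Lipschitz constant at most $\Delta\sum_i\lambda_i/\sqrt L$. Talagrand's inequality for convex Lipschitz functions of bounded independent variables [12] gives

$$\Pr(|V-\mathbb EV|>\Delta y)\le Ce^{-cy^2L}.$$

This completes the proof of Eq. (4).

We turn to deformable grains. Allow overlaps, $g<0$, at an energy cost $\kappa g^2/2$. Convex duality now gives the enthalpy as

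$$V_\kappa=-\sum_i\frac{\Lambda_i^2}{2\kappa}+X,\qquad X=\max_f\Big[\langle fh\rangle-\frac{z^2}{2\kappa}\Big],\qquad z^2=\sum_i\langle(f_i-\Lambda_i)^2\rangle+\sum_{i<j}\langle f_{ij}^2\rangle.\tag{22}$$

The first term of $V_\kappa$ is that of independent elastic chains. The correction $X$ is concave in the load, and concentrates just as $V$ does.

Measure forces in units of a typical chain pressure, and take the same limits as before at fixed $s=\kappa\Delta\sqrt t$. Then, with constants independent of $s$,

$$c\min(1,s^{1/3})\le\frac X{\Delta\sqrt t}\le C\min(1,s^{1/3}).\tag{23}$$

As $s\to\infty$, the rigid laws (4) and (5) are recovered. For $s\le1$ we have instead

$$\mathbb Ez^2\le Cs^{4/3},\qquad\varepsilon_i=-\frac{\Lambda_i}\kappa\,\big[1+O(s^{4/3})\big].\tag{24}$$

For the lower bounds, insert the field of Eq. (21). Its elastic cost is at most $\Delta\sqrt t\,[C_K\zeta^2/s+o(1)]$, where $C_K$ is independent of $\zeta$. Taking $\zeta$ to be a small multiple of $\min(1,s^{2/3})$ gives the left side of Eq. (23). Taking $\zeta=1$ and $s\to\infty$, before $K\to\infty$ and $\eta\to0$, gives $X/\Delta\sqrt t\to W$, because $X\le V$. The elastic term of $V_\kappa$ is then of relative order $1/s$.

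The upper bound for small $s$ uses a discrete version of the taut-string estimate [15]. Fix $\gamma\ge b$. Cut each row along $e_i$ into pieces, ending a piece when its sum of $r$ first exceeds $\gamma$ in magnitude, or when the row ends. Let $\xi$ equal the mean of $r$ on each piece. Then $r=\xi+D_iU$, with $U$ periodic and $|U|\le4\gamma$.

A complete piece of length $T$ contributes at most $4\gamma^2/T$ to $\sum\xi^2$. Wald's identity gives $\mathbb ET\ge\gamma^2$. Hoeffding's maximal inequality gives $\Pr(T\le\gamma^2/y)\le2e^{-y/2b^2}$, so $\mathbb E[\gamma^2/T]\le C$. The last piece in a row contributes a bounded amount. By the renewal–reward theorem, $\mathbb E\langle\xi^2\rangle\le C/\gamma^2$ for large $L$.

Equation (8) gives $\langle|D_iJ_i|\rangle\le2\sum_jt_{ij}$ and $\langle(J_i-\lambda_i)^2\rangle\le Cz^2$. Summing by parts, we find for every force field

$$\langle rJ_i\rangle\le\lambda_i\langle r\rangle+C\gamma t+Cz\langle\xi^2\rangle^{1/2}.$$

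Use Eq. (9), maximize over $z$, and choose $\gamma=s^{1/3}/\sqrt t$. This yields

$$\mathbb E\max_f\Big[\langle fh\rangle-\frac{z^2}{4\kappa}\Big]\le C\Delta\Big(\gamma t+\frac{\kappa\Delta}{\gamma^2}+t\Big)\le C'\Delta\sqrt t\,s^{1/3},\tag{25}$$

which, with $X\le V$, completes Eq. (23).

At the maximizer in Eq. (22), the bracket in Eq. (25) equals $X+z^2/4\kappa$. Since $\mathbb EX\ge0$ for small $t$, the first part of Eq. (24) follows. Concavity and Eq. (23), applied at neighbouring loads, bound $|\partial X/\partial\Lambda_i|$ by $C\Delta\sqrt t\,s^{1/3}=Cs^{4/3}/\kappa$. This gives the second part.

For $s\ll1$, then, the chain forces are nearly uniform, and at most a fraction $O(s^{4/3})$ of chain contacts are open. Each chain pressure produces its own Hookean strain. This is the skeleton postulated in Ref. [1]. For $s\gg1$ the strain is dominated by rearrangement, and the chain pressures can no longer be varied independently. In terms of the mean overlap $\delta=\Lambda/\kappa$, the crossover lies at

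$$t/\Lambda\sim(\delta/\Delta)^2.\tag{26}$$

This ratio plays the part of the small transverse strength in Ref. [1], although here it arises from cross contacts rather than flattened ones. Moukarzel's criterion for stiff grains [2] compares $\delta$ with $\Delta$. Equation (26) shows that the chains of a skeleton become elastic at overlaps smaller by a factor $\sqrt{t/\Lambda}$.

These results leave several questions open. They concern frictionless near-crystals at small displacements, where slow rearrangements are reversible [5]; amorphous packings and plastic hysteresis are not covered. The relative elastic range is shown to vanish as $t\to0$. We have not proved that it is exactly zero at fixed $t>0$, nor derived the finite-size exponents of Ref. [6]. In three dimensions $\omega$ is not known in closed form, and Eq. (5) locks three of the five load ratios. The crossover function in Eq. (23) is determined only up to constants, apart from its rigid limit.

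Equation (6) has no adjustable parameter, and involves the size distribution only through its variance. It can be tested by linear programming, or on arrays of rollers. The cross strain provides a second test. For rigid disks, $t\propto\varepsilon_{12}^{-2}$ at fixed chain pressures. For $s\ll1$, Eq. (23) and concavity in $t$ give $t\sim\kappa\Delta^4/\varepsilon_{12}^3$ up to constants. The change of exponent from 2 to 3 marks the passage from fragile to elastic chains.

---

[1] M. E. Cates, J. P. Wittmer, J.-P. Bouchaud and P. Claudin, Phys. Rev. Lett. **81**, 1841 (1998).

[2] C. F. Moukarzel, Phys. Rev. Lett. **81**, 1634 (1998); A. V. Tkachenko and T. A. Witten, Phys. Rev. E **60**, 687 (1999).

[3] D. Bi, J. Zhang, B. Chakraborty and R. P. Behringer, Nature **480**, 355 (2011).

[4] M. Wyart, Phys. Rev. Lett. **109**, 125502 (2012); G. Parisi and F. Zamponi, arXiv:2606.03300.

[5] J.-N. Roux, Phys. Rev. E **61**, 6802 (2000).

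[6] G. Combe and J.-N. Roux, Phys. Rev. Lett. **85**, 3628 (2000); J.-N. Roux and G. Combe, C. R. Physique **3**, 131 (2002); P.-E. Peyneau and J.-N. Roux, arXiv:0807.2513.

[7] D. Stauffer, H. J. Herrmann and S. Roux, J. Phys. France **48**, 347 (1987); G. Tsekenis, arXiv:2006.07373.

[8] P. Acharya, S. Sengupta, B. Chakraborty and K. Ramola, Phys. Rev. Lett. **124**, 168004 (2020).

[9] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970), Theorems 10.8 and 24.5.

[10] J. B. Martin, Ann. Probab. **32**, 2908 (2004). For planar weights of mean 0 and variance 1 with suitable tails, Theorem 2.4 there gives the limiting passage time $2\sqrt\alpha+o(\sqrt\alpha)$ in direction $(1,\alpha)$.

[11] P. W. Glynn and W. Whitt, Ann. Appl. Probab. **1**, 546 (1991); B. M. Hambly, J. B. Martin and N. O'Connell, Stochastic Process. Appl. **102**, 207 (2002).

[12] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

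[13] Yu. Baryshnikov, Probab. Theory Relat. Fields **119**, 256 (2001); J. Gravner, C. A. Tracy and H. Widom, J. Stat. Phys. **102**, 1085 (2001).

[14] B. P. Tighe *et al.*, Phys. Rev. E **72**, 031306 (2005).

[15] M. Lifshits and E. Setterqvist, Stochastic Process. Appl. **125**, 401 (2015).
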